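\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\meas}{meas}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gauss}{\mathcal G}
\newcommand{\OO}{\mathcal O}

\title[Supercuspidal characters of $\mathrm{SL}_2$ in one variable]
{Supercuspidal characters of $\mathrm{SL}_2$\\ as integrals in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the Sally--Shalika formulas for the
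supercuspidal characters of $\SL_2$, in the form established by Adler,
DeBacker, Sally, and Spice. A $p$-adic version of Archimedes' theorem on
slicing a sphere turns the Frobenius formula into an integral in one
variable, which reduces to an integral over at most two discs. The same
integral serves for ramified and unramified representations of every
depth. The proof includes the four exceptional representations, and holds
over every non-Archimedean local field of odd residual characteristic.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{History}

Integral formulas for the discrete-series characters of $p$-adic $\SL_2$
go back to Gel'fand and Graev \cite{GG}. Their representations come from
the Weil representation, an approach developed in \cite{Sh,Ca}; relating
them to compactly induced representations is a separate task. In 1968,
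Sally and Shalika \cite{SS} announced explicit character tables, obtained
from the Frobenius formula for an induced character \cite{Shi,Sa}. They did
not publish the calculations.

Adler, DeBacker, Sally, and Spice \cite{ADSS} supplied a proof by
specializing several general theories. They use the character formulas of
\cite{AS} in positive depth and of \cite{DR} in depth zero, the results of
\cite{Wa,DK} for the exceptional representations, and the Fourier
transforms of orbital integrals computed in \cite{Sp}. In depth zero, near
the identity, they assume that the field has characteristic $0$ and that
$p\ge 2e+3$, with $e$ the absolute ramification degree, while noting that
this restriction can be removed. Cunningham and Gordon \cite{CG} treated
the depth-zero characters near the identity by motivic integration.
Aubert and Plymen \cite{AP} compared the depth-zero tables with the
endoscopic identities of \cite{LL}, and corrected a sign.

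\subsection{Outline}

We evaluate the Frobenius formula directly. From representation theory we
take only the character table of $\SL_2(\mathbb F_q)$ and the admissibility
of the representations in question. Both are recalled in
\S\ref{sec:inducing}.

Each representation is attached to a quadratic field $E=k[X]\subset M_2(k)$.
For topologically unipotent $\gamma$, the inducing character at a
conjugate of $\gamma$ depends only on the projection $x+yX$ of that
conjugate to $E$. The trace fixes $x$, so a single variable $y$ remains.
After two preliminary sections, we find the distribution of $y$ in
\S\ref{sec:measure}. The resulting integral is set up in
\S\ref{sec:frobenius} and evaluated in \S\ref{sec:ordinary}; every root of
unity in its value comes from one Gauss sum. The exceptional characters
need one further count (\S\ref{sec:exceptional}).

Several ingredients have well-known antecedents. Slicing an orbit by a
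linear function is the idea behind Archimedes' theorem and the
Duistermaat--Heckman measure; for related calculations on $p$-adic
$\mathfrak{sl}_2$, see \cite{Ev,Sp}. Inducing data are described relative
to $E$ in \cite{BH,HNS}. Our truncation on the split torus is a simple
instance of a weighted orbital integral \cite{Ar}. The two terms of
\eqref{eq:deep} correspond to the formulas of \cite{GG} and \cite{LL},
and the role of the division algebra in Corollary \ref{cor:const} is
suggested by \cite{JL}. No result of these works is used.

\subsection{General notation}

Let $k$ be a non-Archimedean local field with ring of integers $R$, prime
ideal $\pp$, valuation $\ord$, and residue field of odd order $q$. Haar
measure on $k$ gives $R$ mass $1$. Fix a non-square unit $\epsilon$, an
arbitrary uniformizer $\varpi$, and a character $\Lambda$ of $k$ that is
trivial on $\pp$ and non-trivial on $R$. Squaring is a bijection of $1+\pp$.

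For a non-square $\Delta$, let $\sgn_\Delta$ be the quadratic character of
$k^\times$ whose kernel is the group of norms from $k(\sqrt\Delta)$. Thus
$\sgn_\Delta(-\Delta)=1$ and $\sgn_\epsilon=(-1)^{\ord}$. If $\ord\Delta$ is
odd, then $\sgn_\Delta$ restricts to the quadratic character of $R^\times$.

Fix $\theta\in\{\epsilon,\varpi\}$, and put
\[
G=\SL_2(k),\quad X=\begin{pmatrix}0&1\\ \theta&0\end{pmatrix},\quad
E=k[X],\quad T=E\cap G,\quad \sgn=\sgn_\theta .
\]
Write $\bar a$ and $Na$ for the conjugate and norm of $a\in E$, and $\pp_E$
for the prime ideal, and extend $\ord$ to $E$. Let $T_r$ and $T_{r+}$ be
the subgroups of $T$ where $\ord(t-1)\ge r$ and $\ord(t-1)>r$. Let $A$ be
the diagonal torus of $G$.

We write a regular semisimple element of $G$ as
\[
\gamma=x+Y,\qquad x=\tfrac12\tr\gamma,\qquad
Y^2=\Delta=x^2-1\ne0,\qquad d=\tfrac12\ord\Delta .
\]
The Weyl discriminant is $D_G(\gamma)=4\Delta$, so
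$|D_G(\gamma)|^{-1/2}=q^d$. If $\gamma$ is elliptic, that is, if $\Delta$ is
a non-square, put
\[
\kappa=\kappa(Y)=\sgn_\Delta(Y_{12}),
\]
where $Y_{12}$ is the upper right entry. A \emph{root} will mean a solution
$y_0\in k$ of $\theta y_0^2=\Delta$. There are two roots or none, and the
$x+y_0X$ are the elements of $T$ with the same trace as $\gamma$.

\subsection{Character formulas}\label{sec:formulas}

Let $\psi$ be a character of $T$, non-trivial on $T_{0+}$. Its depth is the
least $r\ge0$ with $\psi(T_{r+})=1$. We have $r\in\Z$ if $\theta=\epsilon$
and $r\in\frac12+\Z$ if $\theta=\varpi$. Put
\[
h=\lfloor r\rfloor+1,\qquad I=\pp^{h-1}=\{z\in k:\ord(zX)\ge r\}.
\]
Extend $\psi$ to $T\times(1+\pp)=\{a\in E:Na\in1+\pp\}$, trivially on
$1+\pp$. Then $\psi(a)=1$ whenever $\ord(a-1)>r$. Define a non-trivial
character $\Lambda'$ of $I/\pp I$ by $\Lambda'(2z)=\psi(1+zX)$ if $r>0$, and
by $\Lambda'=\Lambda$ if $r=0$. Put
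\begin{align*}
H&=(-1)^h, & c_0&=-q^{h-1} &&\text{if $\theta=\epsilon$},\\
H&=q^{-1/2}\sum_{u\in R/\pp}\Lambda'\bigl((-\varpi)^{h-1}u^2\bigr), &
c_0&=-\tfrac12(q+1)q^{h-1} &&\text{if $\theta=\varpi$},
\end{align*}
and $\Gauss=q^{-1/2}\sum_{u\in R/\pp}\Lambda(u^2)$.

The representation $\pi=\pi(T,\psi)$ is defined in \S\ref{sec:inducing}. It
is irreducible (`ordinary') unless $\theta=\epsilon$ and $\psi$ is the
quadratic character $\psi_0$. In that case it is the sum of two
`exceptional' representations $\pi^\pm$. As $\varpi$ is arbitrary, these
representations and their $\GL_2(k)$-conjugates make up the list of
supercuspidal representations in \cite[\S11]{ADSS}.

The element $-1$ acts by $\psi(-1)$, and $d>0$ means $x\equiv\pm1\pmod\pp$.
\emph{We therefore assume throughout that $x\equiv1\pmod\pp$ when $d>0$.}

Theorems \ref{thm:far}, \ref{thm:bad}, and \ref{thm:near} give the character
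of $\pi$. If $d<r$, or if $d=r$ and $\theta=\epsilon$, then
\begin{equation}\label{eq:far}
\Theta_\pi(\gamma)=\sum_{\substack{t\in T\\ t\text{ $G$-conjugate to }\gamma}}
H\kappa\,q^d\,\psi(t).
\end{equation}
If $d=r$ and $\theta=\varpi$, then
\begin{equation}\label{eq:bad}
\Theta_\pi(\gamma)=\tfrac12q^{d-1/2}\sum_t\sgn(\tr\gamma-\tr t)\,\psi(t)
+\tfrac12H\kappa\,q^d\sum_{y_0}\psi(x+y_0X).
\end{equation}
Here $y_0$ runs over the roots, and $t$ over the cosets in $T_r/T_{r+}$ that
contain no $x+y_0X$. If $d>r$, then
\begin{equation}\label{eq:near}
\Theta_\pi(\gamma)=c_0+\begin{cases}
q^d,&\Delta\in(k^\times)^2,\\
H\kappa\,q^d,&\Delta\in\theta(k^\times)^2,\\
0,&\text{otherwise.}\end{cases}
\end{equation}
Theorem \ref{thm:exc} gives the exceptional characters:
\begin{equation}\label{eq:exc}
\Theta_{\pi^\pm}(\gamma)=\begin{cases}
-\sgn_\varpi(\tr\gamma+2),&d=0,\ \gamma\text{ $G$-conjugate into }T,\\
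\frac12(q^d-1),&d>0,\ \Delta\in(k^\times)^2,\\
\frac12(-\kappa\,q^d-1),&d>0,\ \Delta\in\epsilon(k^\times)^2,\\
\frac12(\pm\Gauss\kappa\,q^d-1),&d>0,\ \ord\Delta\text{ odd},\\
0,&\text{otherwise.}\end{cases}
\end{equation}

\begin{rem}
These are the tables of \cite[\S1.4]{ADSS}. In the notation used there,
$H=H(\Lambda',k_\theta)$, $c_0=c_0(\pi)$, and
$\kappa=\sgn_{\theta'}(\eta^{-1}\operatorname{Im}_{\theta'}\gamma)$ on
$T^{\theta',\eta}$. For $\gamma\in T$, Lemma \ref{lem:kappa} shows that the
sum in \eqref{eq:far} is over $\gamma^{\pm1}$ if $\sgn(-1)=1$, and over
$\gamma$ alone otherwise. Three signs need comment.
\begin{itemize}
\item The third line of \eqref{eq:exc} is printed there with a $\pm$, which
should be deleted, as observed in \cite{AP}.
\item We label $\pi^\pm$ so that the fourth line is as printed. The
definition in \cite[\S9.1]{ADSS} has $\Gauss^{-1}$ where \eqref{eq:pm} has
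$\Gauss$; this exchanges the labels when $q\equiv3\pmod4$.
\item If $\sgn(-1)=-1$, then $\kappa(-Y)=-\kappa(Y)$. Values on $-T_{0+}$
must then be obtained from the central character, and not by substitution
in \eqref{eq:far}.
\end{itemize}
\end{rem}

\section{Field extensions}

Give a non-degenerate quadratic space $(V,Q)$ the measure
$|\det M|^{1/2}\,dv_1\cdots dv_n$, where $M$ is the Gram matrix of the chosen
basis. Dividing by $dQ$ gives the \emph{Leray measure} on each level set
$Q=c\ne0$. Both measures are invariant under isometries. For a non-square
$\Delta$, put
\[
m_\Delta=\begin{cases}1+q^{-1},&\ord\Delta\text{ even},\\
2q^{-1/2},&\ord\Delta\text{ odd}.\end{cases}
\]

\begin{lemma}\label{lem:circle}
For the norm form of $k(\sqrt\Delta)$, each non-empty circle $N\zeta=c\ne0$
has mass $m_\Delta$.
\end{lemma}

\begin{proof}
Multiplication by $\zeta$ scales both the measure and $dN$ by $|N\zeta|$, so
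all these circles have the same mass. It is the measure of the ring of
integers divided by the measure of the set of norms in $R$. These measures
are $1$ and $q/(q+1)$ for the unramified extension, and $q^{-1/2}$ and
$\frac12$ for a ramified one.
\end{proof}

\begin{lemma}\label{lem:gauss}
$\displaystyle\tfrac12q^hm_\theta\int_I\Lambda'(z)\sgn(z)\,dz=H$.
\end{lemma}

\begin{proof}
If $\theta=\epsilon$, then $I\setminus\pp I$ contributes $(-1)^hq^{-h}$ to
the integral, and $\pp I$ contributes $(-1)^hq^{-h}(q-1)/(q+1)$. If
$\theta=\varpi$, then $\pp I$ contributes $0$. Substituting
$z=(-\varpi)^{h-1}u$ in the rest gives
\[
q^{-h}\sum_{u\in(R/\pp)^\times}\sgn(u)\Lambda'\bigl((-\varpi)^{h-1}u\bigr)
=q^{1/2-h}H.\qedhere
\]
\end{proof}

\begin{rem}
In \cite{SS,ADSS}, $H$ is defined as the principal value of
$\int_E\Lambda'(Na)\,da$, where $\Lambda'$ is extended to $k$ and $da$ is the
self-dual measure, which is $q^h$ times ours. By Lemma \ref{lem:circle},
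that integral is $\frac12q^hm_\theta\int\Lambda'(z)(1+\sgn z)\,dz$. Since
$\sgn$ is constant on the non-zero cosets of $I$, Lemma \ref{lem:gauss} shows
that the definitions agree.
\end{rem}

\section{Tori and conjugacy}

Put $j=\operatorname{diag}(1,-1)$. Then $M_2(k)=E\oplus Ej$, with $j^2=1$,
$ja=\bar aj$, and $\det(a+bj)=Na-Nb$. Hence
\begin{equation}\label{eq:mult}
(a+bj)(a'+b'j)=(aa'+b\bar b')+(ab'+b\bar a')j .
\end{equation}
If $g=a+bj\in G$, then $g^{-1}=\bar a-bj$, and the $E$-component of
$g(a'+b'j)g^{-1}$ is
\begin{equation}\label{eq:conj}
a'+(a'-\bar a')Nb+(\bar ab\bar b'-a\bar bb').
\end{equation}

For trace-zero elements of a quaternion algebra, put
$(Z,Z')=\frac12(ZZ'+Z'Z)\in k$. Given $Y$, define the linear function
$y(Z)=(Y,Z)/\theta$. For all $g\in G$, we then have
\begin{equation}\label{eq:y}
g^{-1}\gamma g=x+yX+b'j,\quad\text{where}\quad
y=y(gXg^{-1})\ \text{ and }\ Nb'=\Delta-\theta y^2 .
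\end{equation}

\begin{lemma}\label{lem:kappa}
Let $Y$ have trace zero, with $Y^2=\Delta$ a non-square.
\begin{enumerate}
\item[(a)] For $g\in\GL_2(k)$, we have
$\kappa(gYg^{-1})=\sgn_\Delta(\det g)\kappa(Y)$. The $G$-conjugacy class of
$Y$ is determined by $\Delta$ and $\kappa$. In particular, for a root $y_0$,
the element $\gamma$ is $G$-conjugate to $x+y_0X$ if and only if
$\kappa=\sgn y_0$.
\item[(b)] If $y_0$ is a root, $Z^2=\theta$, and $y=y(Z)\ne-y_0$, then
$W=Y+y_0Z$ has determinant $-2\theta y_0(y+y_0)$ and satisfies
$W^{-1}YW=y_0Z$. Hence $\kappa(Z)=\kappa(Y)\sgn(2(y+y_0))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g$ has first row $(\alpha,\beta)$, then
\[
\det(g)\,Y_{12}\,(gYg^{-1})_{12}=(\alpha Y_{12}-\beta Y_{11})^2-\Delta\beta^2,
\]
which is a norm from $k[Y]$. All matrices with square $\Delta$ are
$\GL_2(k)$-conjugate, and every such norm is the determinant of an element
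commuting with $Y$. This proves (a). For (b), note that $YW=Wy_0Z$ and
$\det W=-W^2$, and apply (a).
\end{proof}

\section{Haar measure}\label{sec:measure}

Let $B$ be $M_2(k)$ or the quaternion division algebra over $k$. Recall that
every quadratic field $k[Y]$, with $Y^2=\Delta$, embeds in $B$. If $e\ne0$
anticommutes with $Y$, then $B=k[Y]\oplus k[Y]e$ and $e^2\in k^\times$; and
$B$ is split if and only if $\sgn_\Delta(e^2)=1$.

The trace-zero elements of $B$ form a quadratic space under $Z\mapsto Z^2$.
Let $S_B$ be the sphere $Z^2=\theta$, and let $\mu$ be $4|\theta|^{-1}$ times
its Leray measure.

\begin{prop}[Archimedes' theorem]\label{prop:arch}
Let $Y\in B$, with $Y^2=\Delta$ a non-square in $k$. The map
$y\colon S_B\to k$ is proper. It carries $\mu$ to the restriction of
$4m_\Delta|\Delta|^{-1/2}\,dy$ to the set where $\sgn(\Delta-\theta y^2)$
equals $1$ if $B$ is split, and $-1$ otherwise.
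\end{prop}

\begin{proof}
Write $Z=sY+\zeta e$ with $s\in k$ and $\zeta\in k[Y]$. Then
$y=\Delta s/\theta$, and $S_B$ has the equation $e^2N\zeta=\theta-\Delta s^2$.
So $y$ is proper. Discard the points, at most two, where $\zeta=0$. The
non-empty slices are then circles. Scaling a binary form does not change
the Leray measure, so by Lemma \ref{lem:circle} the image of $\mu$ is
\[
4|\theta|^{-1}m_\Delta|\Delta|^{1/2}\,ds=4m_\Delta|\Delta|^{-1/2}\,dy
\]
on the set of values attained.

Since $\sgn_\Delta(e^2)$ distinguishes the two algebras, each $y$ with
$\theta y^2\ne\Delta$ is attained in exactly one of them. If it is attained
at $Z\in S_B$, then $Y-yZ$ anticommutes with $Z$ and has square
$\Delta-\theta y^2$. Thus $B$ is split exactly when
$\sgn(\Delta-\theta y^2)=1$.
\end{proof}

\begin{cor}\label{cor:const}
For every non-square $\Delta$,
\[
\tfrac12q^hm_\Delta|\Delta|^{-1/2}
\meas\{y:\sgn(\Delta-\theta y^2)=-1\}=-c_0 .
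\]
\end{cor}

\begin{proof}
The left side is $q^h\mu(S_B)/8$ for the division algebra $B$, so it does
not depend on $\Delta$. If $\theta=\epsilon$, take $\Delta=\varpi$; the set
is $\pp$. If $\theta=\varpi$, take $\Delta=\epsilon$; the set is $R$.
\end{proof}

From now on $B=M_2(k)$. The $G$-orbit of $X$ is
$\OO=\{Z\in S_B:\kappa(Z)=1\}$. As $T$ is compact, we may normalize Haar
measure on $G$ so that $g\mapsto gXg^{-1}$ carries it to $\mu|_\OO$. For
$n\ge0$, put
\[
\Omega_n=\{a+bj\in G:\ord a,\ \ord b\ge-n\}.
\]
These compact open sets exhaust $G$ and are bi-invariant under the group
$\Omega_0$. If $g=a+bj$ and
$gXg^{-1}=\left(\begin{smallmatrix}u&v\\w&-u\end{smallmatrix}\right)$, then
$v=N(a+\bar b)$ and $w=\theta N(a-\bar b)$. So $g\in\Omega_n$ if and only if
$v$ and $w/\theta$ lie in $\pp^{-2n}$.

\begin{prop}\label{prop:density}
If $\Delta$ is a non-square, then $g\mapsto y(gXg^{-1})$ carries Haar measure
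on $G$ to $\rho(y)\,dy$, where
\begin{equation}\label{eq:rho}
\rho(y)=m_\Delta q^d\Bigl[1+\sgn(\Delta-\theta y^2)
+\kappa\sum_{y_0}\sgn\bigl(2(y-y_0)\bigr)\Bigr].
\end{equation}
When there are roots, the bracket equals
$\prod_{y_0}\bigl(1+\kappa\sgn(2(y-y_0))\bigr)$.

If $\gamma\in A$ and $n\ge d>0$, then the image of Haar measure on $\Omega_n$
has density
\begin{equation}\label{eq:rho-split}
\rho(y)=C+2(1-q^{-1})q^d\ord(\Delta-\theta y^2)\qquad(y\in R),
\end{equation}
where $C$ depends on $n$ and $d$, but not on $y$.
\end{prop}

\begin{proof}
Let $\Delta$ be a non-square. The whole sphere gives the density
$2m_\Delta q^d(1+\sgn(\Delta-\theta y^2))$. If there is no root, then
$k[Y]\not\cong E$, so some element of $k[Y]^\times$ has a determinant that
is not a norm from $E$. Conjugation by it preserves $\mu$ and $y$, and
exchanges $\OO$ with its complement. So $\OO$ gives half the density. If
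$y_0$ is a root, then by Lemma \ref{lem:kappa}(b) we must instead multiply
by $\frac12(1+\kappa\sgn(2(y+y_0)))$. Both expressions follow, because
$\sgn(\Delta-\theta y^2)=\sgn(y-y_0)\sgn(y+y_0)$.

Now let $Y=\delta j$, with $\delta^2=\Delta$. In the coordinates $u,v,w$, the
Leray measure is $du\,dv/|v|$, and $y=\delta u/\theta$. Thus
$\mu=4q^d\,dy\,dv/|v|$ and $vw/\theta=1-\theta y^2/\Delta$. Put
$\ell=\ord(\Delta-\theta y^2)-2d$; this is at least $-2d$ for $y\in R$, and
is even if $\theta=\epsilon$. For fixed $y$, the variable $v$ runs over the
norms from $E$ with $-2n\le\ord v\le2n+\ell$. For either $\theta$, the mass
of this set under $dv/|v|$ is $\frac12(1-q^{-1})\ell$ plus a constant
depending on $n$.
\end{proof}

\section{Inducing representations}\label{sec:inducing}

Define compact open subgroups of $\Omega_0$ by
\[
K=\{a+bj\in G:\ord Nb\ge r\},\qquad K_+=\{a+bj\in G:\ord Nb>r\}.
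\]
For $a+bj\in G$ with $Nb\in\pp$, put $\psi(a+bj)=\psi(a)$. By
\eqref{eq:mult}, this is a character of $K_+$. Since $Ej$ is the orthogonal
complement of $\operatorname{Lie}T$ in $\mathfrak{sl}_2(k)$, these are, for
$r>0$, the groups $TJ$ and $TJ_+$ and the extension of $\psi$ used in
\cite[\S\S10, 12]{ADSS}. We now define a representation $\sigma$ of $K$,
with character $\chi$.

\smallskip
\emph{If $r\notin2\Z$}, then $K=K_+$, and $\sigma=\psi$.

\smallskip
\emph{If $r=0$}, then $K=\SL_2(R)$ and $[K:K_+]=q(q-1)$, and $\sigma$ is
inflated from the cuspidal representation of $\SL_2(\mathbb F_q)$ attached
to $\psi$. We recall its character \cite[\S5.2]{FH}. It has degree $q-1$ and
central character $\psi$. Its value is $-1$ at non-trivial unipotent
elements, $0$ at split regular semisimple elements, and
$-\psi(t)-\psi(t^{-1})$ at non-central $t\in T/T_{0+}$. For $\psi=\psi_0$ we
have $\sigma=\sigma^+\oplus\sigma^-$, where $\chi^+-\chi^-$ vanishes on the
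semisimple elements of $\SL_2(\mathbb F_q)$, and
\begin{equation}\label{eq:pm}
(\chi^+-\chi^-)\begin{pmatrix}1&u\\0&1\end{pmatrix}
=q^{1/2}\Gauss\sgn_\varpi(u)\qquad(u\in R^\times).
\end{equation}

\emph{If $r$ is even and positive}, then $\sigma$ is the constituent of
$\Ind_{K_+}^K\psi$ singled out in Lemma \ref{lem:heis} below. (It is the
constituent of multiplicity one used in \cite[\S12]{ADSS}.)

\smallskip
By definition, $\pi$ and $\pi^\pm$ are compactly induced from $\sigma$ and
$\sigma^\pm$. They are admissible and supercuspidal, and irreducible when
the inducing representation is (\cite[Proposition 6.6]{MP},
\cite[Theorem 15.1]{Yu}). We use only admissibility.

If $r>0$, then the definition of $\Lambda'$ gives
\begin{equation}\label{eq:shift}
\psi(a+zX)=\psi(a)\Lambda'(2z)\qquad(a\in1+\pp_E,\ z\in I).
\end{equation}

\begin{lemma}\label{lem:K-conj}
Let $\gamma\in K$ have $d=0$. If $r=0$, assume that $\Delta$ is a non-square.
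Then $\theta=\epsilon$, and $\gamma$ is $K$-conjugate to an element of $T$.
\end{lemma}

\begin{proof}
Write $\gamma=x+yX+bj$. If $r>0$, then $\Delta-\theta y^2=Nb\in\pp$, so
$\Delta/\theta$ is a square. Hence, for any $r$, we have $\theta=\epsilon$ and
there are two roots, both units. Choose one with $y+y_0$ a unit. By Lemma
\ref{lem:kappa}(b), $W=(y+y_0)X+bj$ conjugates $\gamma$ into $T$. Its
determinant is a unit, hence equals $Nc$ for a unit $c$ of $E$. Then
$Wc^{-1}\in K$.
\end{proof}

The next lemma is standard (compare \cite[\S22]{BH}). We prove it to keep
the paper self-contained.

\begin{lemma}\label{lem:heis}
Let $r>0$ be even, and put $K^1=\{a+bj\in K:a\equiv\pm1\bmod\pp_E\}$. Then
$[K:K_+]=q^2$, and $\Ind_{K_+}^K\psi$ has a unique irreducible constituent of
odd multiplicity. Its character is $q\psi$ on $K^1\cap K_+$, is $0$ on
$K^1\setminus K_+$, and is $-\psi$ on $T\setminus K^1$.
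\end{lemma}

\begin{proof}
The map $a+bj\mapsto b/\bar a$ identifies $K/K_+$ with the
$\mathbb F_q$-plane $V=\pp_E^{r/2}/\pp_E^{r/2+1}$. The normal subgroup $K^1$,
of index $(q+1)/2$, acts transitively by translations, and $t\in T$ acts by
multiplication by $t^2$. For $g=a+bj\in K$ and $g'=a'+b'j\in K^1$, formulas
\eqref{eq:conj} and \eqref{eq:shift} give
\[
\psi(gg'g^{-1})=\psi(g')\Lambda'(\pm2z),\quad\text{where }
zX=\bar ab\bar b'-a\bar bb'\text{ and }a'\equiv\pm1 .
\]
If $g'\in K_+$, then $z\in\pp I$. Summing over fixed points in $V$, we see
that $\Ind_{K_+}^K\psi$ has character $q^2\psi$, $0$, and $\psi$ on the three
sets in the statement.

Let $L\subset K^1$ be the preimage of a line through $0$ in $V$. For two
elements of $L$ we have $b\bar b'\in\pp^r+\pp_E^{r+1}$, so $\psi$ is a
character of $L$. For $g'\in L\setminus K_+$, the class of $z$ in $I/\pp I$
is a non-zero linear function of the image of $g\in K^1$ in $V$. So the
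character of $\Ind_L^{K^1}\psi$ vanishes off $K^1\cap K_+$. That of
$\Ind_L^K\psi$ is therefore $\frac12q(q+1)\psi$ on $K^1\cap K_+$ and $0$
elsewhere.

The virtual character $\chi=2\Ind_L^K\psi-\Ind_{K_+}^K\psi$ thus has the
stated values. The mean of $|\chi|^2$ on $K^1$ is $1$, and $|\chi|=1$ off
$K^1$ by Lemma \ref{lem:K-conj}. As $\chi(1)>0$, it is irreducible. The
claim about multiplicities follows from the definition of $\chi$.
\end{proof}

\begin{lemma}\label{lem:degree}
In all cases, $\dim\sigma/\meas(K)=q^h/4$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:rho} with $Y=X$. By \eqref{eq:conj}, $y=1+2Nb$, so $K_+$ is
defined by $y\in1+\pp^h$. Hence
\[
\meas(K_+)=2m_\theta|\theta|^{-1/2}\int_{\pp^h}(1+\sgn 2z)\,dz
=\begin{cases}4q^{-h},&r\notin2\Z,\\4q^{-h-1},&r\in2\Z.\end{cases}
\]
In these two cases, $[K:K_+]/\dim\sigma$ is $1$ and $q$, respectively.
\end{proof}

\section{The Frobenius formula}\label{sec:frobenius}

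Extend $\chi$ by zero to $G$, and put
$\Theta_n(\gamma)=\sum_{g\in\Omega_n/K}\chi(g^{-1}\gamma g)$. Since
$\Theta_\pi$ is a class function, we may assume that $\gamma$ is elliptic or
lies in $A$.

\begin{lemma}\label{lem:frob}
If the sequence $\Theta_n$ becomes stationary uniformly on a neighborhood of
$\gamma$ in its centralizer, then $\Theta_\pi(\gamma)=\lim\Theta_n(\gamma)$.
The hypothesis holds whenever $\gamma$ is elliptic. The same is true for
$\pi^\pm$ and $\chi^\pm$.
\end{lemma}

\begin{proof}
Each $\Theta_n$ is locally constant and invariant under conjugation by
$\Omega_0$. As $\gamma$ is regular, the sequence becomes stationary on a
neighborhood $U$ of $\gamma$ in $G$. Now $\Theta_n$ is the trace of the
compression of $\pi$ to $\bigoplus_{g\in\Omega_n/K}g\sigma$. For
$f\in C_c^\infty(U)$, the operator $\pi(f)$ has finite rank, so its image
lies in this subspace for large $n$. Then $\tr\pi(f)=\int f\Theta_n$.

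By \eqref{eq:y}, $g^{-1}\gamma g\in K$ forces $y(gXg^{-1})\in R$. For
elliptic $\gamma$, this confines $g$ to a compact set, by Proposition
\ref{prop:arch}. Moving $\gamma$ slightly in its centralizer multiplies $Y$
by a unit, which does not change the set.
\end{proof}

\begin{prop}\label{prop:main}
Suppose $d>0$, and let $\rho$ be as in Proposition \ref{prop:density}. Then
\begin{equation}\label{eq:main}
\Theta_\pi(\gamma)=\frac{q^h}4\int_RF(y)\rho(y)\,dy,
\end{equation}
for a function $F$ such that
\begin{enumerate}
\item[(a)] $F(y+z)=F(y)\Lambda'(2z)$ for $z\in I$;
\item[(b)] $F(y_0)=\psi(x+y_0X)$ for each root $y_0$, and $F(0)=1$ if $d\ge r$.
\end{enumerate}
The integral may be restricted to the discs $y_0+I$ around the roots if
$d<r$, and to $I$ if $d\ge r$.
\end{prop}

\begin{proof}
Suppose $r>0$. If the element \eqref{eq:y} lies in $K$, then
$\theta y^2\in\pp$, so $x+yX\in1+\pp_E$. By \S\ref{sec:inducing}, it follows
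that $\chi(g^{-1}\gamma g)/\dim\sigma$ equals
\[
F(y)=\begin{cases}\psi(x+yX),&\ord(\Delta-\theta y^2)>r,\\
0,&\text{otherwise.}\end{cases}
\]
On the support of $F$ we have $\ord(yX)>0$, so $\ord(2\theta yz+\theta z^2)>r$
for $z\in I$. The support is thus stable under translation by $I$, and
\eqref{eq:shift} gives (a). Part (b) is clear.

Suppose $r=0$. Then $\chi(g^{-1}\gamma g)/\dim\sigma$ is $1$ for $y\in\pp$,
is $-1/(q-1)$ for $y\in R^\times$, and is $0$ otherwise. Since $\rho$ is
constant on $R^\times$, we may replace this function by $F(y)=\Lambda(2y)$ on
$R$ without changing its integral against $\rho$. Again (a) and (b) hold.

By Lemma \ref{lem:degree}, $\Theta_n(\gamma)$ equals the right side of
\eqref{eq:main} for large $n$; in the split case, $n\ge d$ suffices. By (a),
$F$ has integral $0$ on each coset of $I$. So the constant $C$ in
\eqref{eq:rho-split} drops out, and Lemma \ref{lem:frob} gives
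\eqref{eq:main}.

For the same reason, we may discard every coset of $I$ on which $\rho$ is
constant. If there are roots, then $\rho$ depends only on the classes of the
$y-y_0$ in $k^\times/(1+\pp)$, so it is constant on each coset containing no
root. The roots lie in $I$ exactly when $d\ge r$. If there is no root, then
$\rho$ depends only on the class of $\Delta-\theta y^2$. As $\Delta/\theta$ is
not a square, this element has valuation $2s$, where
$s=\min\{d,\ord(yX)\}$. Unless $y\in I$ and $d\ge r$, we have $s<r$, and then
$\ord(2\theta yz+\theta z^2)\ge s+r>2s$ for all $z\in I$.
\end{proof}

For each root $y_0$, properties (a) and (b) and Lemma \ref{lem:gauss} give
\begin{equation}\label{eq:root}
\frac{q^h}4\,m_\theta\int_{y_0+I}F(y)\sgn\bigl(2(y-y_0)\bigr)\,dy
=\tfrac12H\psi(x+y_0X).
\end{equation}
Therefore, if $\gamma$ is elliptic, $d>0$, and $d\ge r$, then
\begin{equation}\label{eq:deep}
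\Theta_\pi(\gamma)=\tfrac14m_\Delta q^{h+d}
\int_I\Lambda'(2y)\sgn(\Delta-\theta y^2)\,dy
+\tfrac12H\kappa\,q^d\sum_{y_0}\psi(x+y_0X).
\end{equation}

\section{`Ordinary' supercuspidal characters}\label{sec:ordinary}

The results of this section also hold for the reducible representation
$\pi(T,\psi_0)$.

\subsection{Character values far from the identity}

\begin{thm}\label{thm:far}
Formula \eqref{eq:far} holds if $d\le0$ or $d<r$.
\end{thm}

\begin{proof}
Suppose $d\le0$. Elements of $K$ have $d\ge0$. By Lemma \ref{lem:K-conj} and
the character table for $r=0$, a coset contributes to $\Theta_n(\gamma)$ only
if $\theta=\epsilon$, $d=0$, and the coset contains some $g$ with
$g^{-1}\gamma g\in T$. So we may assume $\gamma\in T$; then $\kappa=1$. Such a
$g$ conjugates $\gamma$ to $\gamma^{\pm1}$, so it lies in $T\cup bjT$, where
$Nb=-1$. If $r=0$, this gives one coset, contributing
$-\psi(\gamma)-\psi(\gamma^{-1})$. If $r>0$, it gives two, contributing
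$(-1)^{r+1}\psi(\gamma^{\pm1})$. As $H=(-1)^{r+1}$, we obtain \eqref{eq:far}.

Suppose $0<d<r$. On the disc $y_0+I$ we have $y+y_0\in2y_0(1+\pp)$, so
\[
\rho(y)=m_\theta q^d(1+\kappa\sgn y_0)\bigl(1+\kappa\sgn(2(y-y_0))\bigr).
\]
The discs are disjoint, and $F$ has integral $0$ on each. By Proposition
\ref{prop:main} and \eqref{eq:root},
\begin{equation}\label{eq:far2}
\Theta_\pi(\gamma)=\tfrac12Hq^d\sum_{y_0}(\kappa+\sgn y_0)\,\psi(x+y_0X).
\end{equation}
This is \eqref{eq:far}, by Lemma \ref{lem:kappa}(a).
\end{proof}

\subsection{The bad shell}

\begin{thm}\label{thm:bad}
Suppose $d=r>0$. Then \eqref{eq:far} holds if $\theta=\epsilon$, and
\eqref{eq:bad} holds if $\theta=\varpi$.
\end{thm}

\begin{proof}
Let $\theta=\epsilon$, so that $\ord\Delta$ is even. If $\Delta$ is a square,
then $\rho$ is constant on $I$, and $\Theta_\pi(\gamma)=0$. Otherwise there
are two roots, with $\sgn y_0=(-1)^r$. For $y\in I$, at least one of the
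$y-y_0$ has valuation $r$, so
\[
1+\sgn(\Delta-\theta y^2)=(-1)^r\sum_{y_0}\sgn\bigl(2(y-y_0)\bigr).
\]
Substituting in \eqref{eq:rho} and using \eqref{eq:root}, we get
\eqref{eq:far2} again.

Let $\theta=\varpi$, so that $\ord\Delta$ is odd and $m_\Delta=2q^{-1/2}$.
Cut the integral in \eqref{eq:deep} into cosets of $\pp I$, each of measure
$q^{-h}$. On the coset of a root $y_0$, the integrand is a constant multiple
of $\sgn(y-y_0)$, which has integral $0$. On any other coset,
$\Delta-\theta y^2$ has valuation $2r$ and the integrand is constant. The
cosets correspond to the classes of $t=x'+yX$ in $T_r/T_{r+}$, and
\[
\psi(t)=\Lambda'(2y),\qquad
\Delta-\theta y^2=x^2-x'^2\in(\tr\gamma-\tr t)(1+\pp).
\]
This gives \eqref{eq:bad}.
\end{proof}

\subsection{Character values near the identity}

\begin{thm}\label{thm:near}
Formula \eqref{eq:near} holds if $d>r$.
\end{thm}

\begin{proof}
Let $\gamma$ be elliptic. Off $\pp I$ we have
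$\sgn(\Delta-\theta y^2)=\sgn(-\theta y^2)=1$, and on $\pp I$ we have
$\Lambda'=1$. Since $\int_I\Lambda'=0$, the integral in \eqref{eq:deep} is
$-2\meas\{y:\sgn(\Delta-\theta y^2)=-1\}$. By Corollary \ref{cor:const}, the
first term of \eqref{eq:deep} is $c_0$. In the second, each
$\psi(x+y_0X)$ is $1$.

Let $\gamma\in A$, so that $d\ge h$ is an integer. On $I$, the function
$\ord(\Delta-\theta y^2)-2r$ equals $2\sum_{i=h}^d1_{\pp^i}$ if
$\theta=\epsilon$, and $2\sum_{i=h}^d1_{\pp^i}-1_{\pp^d}$ if $\theta=\varpi$.
It is supported in $\pp I$, where $F=1$. For $\theta=\epsilon$, Proposition
\ref{prop:main} and \eqref{eq:rho-split} therefore give
\[
\Theta_\pi(\gamma)=(1-q^{-1})q^{h+d}\sum_{i=h}^dq^{-i}=q^d-q^{h-1}.
\]
For $\theta=\varpi$, we must subtract $\frac12(1-q^{-1})q^h$. In both cases
the result is $q^d+c_0$.
\end{proof}

\section{`Exceptional' supercuspidal characters}\label{sec:exceptional}

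Now $\theta=\epsilon$, $\psi=\psi_0$, $r=0$, and $H=c_0=-1$.

\begin{thm}\label{thm:exc}
The characters of $\pi^\pm$ are given by \eqref{eq:exc}.
\end{thm}

\begin{proof}
We know $\Theta_{\pi^+}+\Theta_{\pi^-}$ from \S\ref{sec:ordinary}. We compute
the difference from the Frobenius sums for $\chi^+-\chi^-$, using Lemma
\ref{lem:frob}. If $d\le0$, then every term vanishes. So let $d>0$.

Suppose that $\ord\Delta$ is even. By \eqref{eq:pm}, conjugation by
$e_0=\operatorname{diag}(\epsilon,1)$ changes the sign of $\chi^+-\chi^-$.
Choose $e\in k[Y]^\times$ of determinant $\epsilon$, taking $e=e_0$ if
$\gamma\in A$. The map $g\mapsto ege_0^{-1}$ permutes $G/K$, preserves each
$\Omega_n$ in the split case, and changes the sign of every term. So the
difference is $0$.

Suppose that $\ord\Delta$ is odd. A term is non-zero exactly when
$g^{-1}\gamma g$ lies in $K$ and has non-trivial reduction, that is, when
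$y\in R^\times$. We may then choose $g$ in its coset so that the reduction is
upper triangular. The upper right entry $u$ of $g^{-1}\gamma g$ is a unit,
and $\sgn_\varpi(u)=\sgn_\Delta(u)=\kappa$ by Lemma \ref{lem:kappa}(a). So
every non-zero term equals $q^{1/2}\Gauss\kappa$. By \eqref{eq:rho} and Lemma
\ref{lem:degree}, their number is
\[
\frac1{\meas(K)}\int_{R^\times}\rho(y)\,dy
=\frac q{4(q-1)}\cdot\frac{q-1}q\cdot4q^{d-1/2}=q^{d-1/2}.
\]
So the difference is $\Gauss\kappa\,q^d$.

Together with \eqref{eq:far} and \eqref{eq:near}, this proves \eqref{eq:exc},
with $-\psi_0(\gamma)$ in the first line for $\gamma\in T$. There
$\tr\gamma+2=N(1+\gamma)$ is a unit. If $\gamma=t^2$ with $t\in T$, this unit
is $(\tr t)^2$. Conversely, if it is $c^2$ with $c\in k$, then $\gamma$ is
the square of $(1+\gamma)/c\in T$. Hence
$\psi_0(\gamma)=\sgn_\varpi(\tr\gamma+2)$.
\end{proof}

\end{document}
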